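\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\wM}{\widetilde M}

\begin{document}
\title{Symplectic rational blowdowns in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the symplectic rational blowdown to families of configurations of spheres parametrized by a closed manifold. In dimension six, a symplectic family of chains $C_{n,m}$ can be rationally blown down symplectically if and only if it can be smoothly, and one characteristic class decides whether it can. The same holds in every dimension under a tameness condition. This condition is automatic for holomorphic families in K\"ahler manifolds, and cannot be omitted in dimension eight or more.

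\smallskip\noindent
{\bf AMS Classification} 57R17; 53D35, 57R57.\quad
{\bf Keywords} Symplectic surgery, rational blowdown, symplectic fibration.
\end{abstract}

\section{Introduction}

A rational blowdown removes a plumbing of spheres from a $4$-manifold and glues in a {\it rational ball}, a compact $4$-manifold with the rational homology of a point. The operation is due to Fintushel and Stern~\cite{FS}. Park~\cite{Park} extended it to the linear plumbings $C_{n,m}$, for coprime $0<m<n$, whose weights $-b_1,\dots,-b_k\le -2$ come from the negative continued fraction
\[
[b_1,\dots,b_k]=\frac{n^2}{nm-1}.
\]
The corresponding rational ball is denoted $B_{n,m}$. Symington~\cite{Sym1,Sym2} proved that if the spheres are symplectic, the gluing can be chosen so that the result is symplectic.

In dimension four her theorem has since been carried over to arbitrary negative definite configurations. These have convex neighborhoods, which can be exchanged for other fillings of the boundary~\cite{GS,GM,PS,LM}. Rational ball fillings are supplied by smoothings of singularities~\cite{SSW,BPSS}, and by examples of Beke, Plamenevskaya and Starkston that are not smoothings (see~\cite[\S5]{CU}).

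The blowup and the symplectic sum~\cite{Gompf} can be performed along submanifolds in any dimension. Here we show that the rational blowdown can too. This does not follow from doing the surgery fiber by fiber. One would like to make the resulting form nondegenerate by adding a large form from the base, as Thurston does~\cite{Thurston}, but the fibration exists only near the spheres and the form is prescribed elsewhere. The same difficulty arises for families of $-1$ spheres. For those, Li, Ruan and Zhang~\cite{LRZ} give a criterion for blowing down up to deformation in dimension six, which is the closest earlier result we know in higher dimensions.

Let $\Gamma$ be a tree with weights $-b_1,\dots,-b_k$ and negative definite intersection matrix $Q$. We always assume $\Gamma$ is minimal: $b_i\ge2$ at every vertex of valence at most $2$. Let $Z$ be a closed connected oriented manifold of dimension $2r$, and $M$ an oriented manifold of dimension $2r+4$.

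\begin{defn}
A {\it $\Gamma$-family} in $M$ is a union $D=D_1\cup\dots\cup D_k$ of closed oriented submanifolds of codimension $2$, with a map $\pi\colon D\to Z$, such that:
\begin{itemize}
\item each $D_i\to Z$ is a smooth $S^2$-bundle, whose fibers $S_i$ satisfy $S_i\cdot D_j=Q_{ij}$;
\item distinct $D_i,D_j$ meet only if $i,j$ are adjacent, and then they meet transversely in a section $Z_{ij}$.
\end{itemize}
The family is {\it symplectic} in $(M,\omega)$ if all the $S_i$, $D_i$ and $Z_{ij}$ are symplectic submanifolds, and $\omega$ induces the given orientations on them and on $M$.
\end{defn}

For $x\in D_i$, restricting $\omega$ to the symplectic complement of $T_xS_i$ in $T_xD_i$ gives a nondegenerate form $\omega^h_x$ on $T_{\pi(x)}Z$. Let $\cH_z\subset\Lambda^2T_z^*Z$ be the convex hull of all these forms over $z$, for all $i$, together with the forms $\omega|_{Z_{ij}}$ at $z$.

\begin{defn}
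A symplectic family is {\it tame} if every $\cH_z$ consists of nondegenerate forms.
\end{defn}

{\it In dimension at most six every symplectic family is tame}, since positive area forms make up a convex set. A holomorphic family in a K\"ahler manifold of any dimension is also tame, since then $\cH_z$ consists of positive $(1,1)$-forms.

A regular neighborhood $\cC$ of $D$ is a bundle of plumbings over $Z$. The fibers of its boundary $Y$ carry a family of contact structures, canonical up to isotopy (Section~\ref{nbhd.sec}).

\begin{defn}
Let $\cB\to Z$ be a smooth bundle of oriented rational balls, and $\phi\colon\partial\cB\to Y$ an orientation preserving diffeomorphism over $Z$. Then
\[
\wM=(M-{\rm int}\,\cC)\cup_\phi\cB
\]
is a {\it rational blowdown} of $M$ along $D$. We call $(\cB,\phi)$ a {\it filling} if some $1$-form on $\cB$ makes each fiber a Liouville domain and makes $\phi$ a coorientation preserving contactomorphism on each fiber. We say that $\wM$ has an {\it induced symplectic structure} if, for every neighborhood $U$ of $D$ and with $\cC$ shrunk into $U$, it has a symplectic form that equals $\omega$ on $M-U$ and is nondegenerate on the fibers of $\cB$.
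\end{defn}

For the chain $C_{n,m}$, define integers by $w_0=n$, $w_1=m$ and $w_{i+1}=b_iw_i-w_{i-1}$. Let $T^v\cC$ be the tangent bundle along the fibers. There is a unique class $\tau\in H^2(Z;\bZ)$ with
\begin{equation}\label{tau.eq}
\pi^*\tau=n\,c_1(T^v\cC)-\sum_{i=1}^k(n-w_i)[D_i].
\end{equation}
For a family of $-4$ spheres in a $6$-manifold, $\tau=-[D]^3/8$.

\begin{thm}\label{chain.thm}
Let $D$ be a tame symplectic family of chains $C_{n,m}$ in $(M,\omega)$. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] $M$ has a smooth rational blowdown along $D$ with fiber $B_{n,m}$.
\item[\rm(b)] $\tau=0$ in $H^2(Z;\bZ)$.
\item[\rm(c)] $M$ has a rational blowdown along $D$ with fiber $B_{n,m}$ that has an induced symplectic structure.
\end{enumerate}
\end{thm}

When $Z$ is a point this is Symington's theorem. The spheres need not be small, no symmetry or orthogonality is assumed, and $\omega$ is not deformed away from $D$. The existence statement holds for all trees and all rational balls.

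\begin{thm}\label{tree.thm}
Let $D$ be a tame symplectic $\Gamma$-family in $(M,\omega)$. For every filling $(\cB,\phi)$ by rational balls, $\wM$ has an induced symplectic structure.
\end{thm}

Six is the largest dimension in which tameness can be left out.

\begin{prop}\label{wild.prop}
In every even dimension at least $8$ there is a symplectic family of $-4$ spheres, in a closed manifold, that has $\tau=0$ and admits a filling, but none of whose rational blowdowns has an induced symplectic structure. In dimension $8$ none of them is even almost complex.
\end{prop}

To prove Theorem~\ref{tree.thm} we write $\omega=\pi^*\sigma+d\beta$ on a punctured neighborhood of $D$, and scale $\beta$ down as we approach $D$ until Thurston's argument applies. This is a form of inflation; compare Hind and Ivrii~\cite[\S7]{HI}. Our estimates near $D$ are modeled on those of McLean~\cite{McLean} and of Farajzadeh Tehrani, McLean and Zinger~\cite{TMZ}.

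The scaling needs a suitable symplectic form $\sigma$ on $Z$, in a cohomology class dictated by $\omega$. The main new point is that a bundle of rational balls forces this class to be a convex combination of the classes of averages of $\omega^h$. We deduce this, and also the implication (a)$\Rightarrow$(b), from Baraglia's families version of Donaldson's theorem~\cite{Bar}. We apply it to the closed definite manifolds that Stipsicz, Szab\'o and Wahl~\cite{SSW} use to study a single blowdown. Over $Z=S^2$ the obstruction is related to the order of a boundary twist. See~\cite{ABH} for the symplectic twist of $B_{n,m}$, and~\cite{KLMM} for the use of gauge theory on smooth twists of other fillings.

\section{Background}

This section records the cohomological data of a symplectic family. We identify each section with $Z$, often omit $\pi^*$ from cohomology classes, and write $\pi_*$ for integration over the fiber. Let $t_i,\nu_i\in H^2(D_i;\bZ)$ be the Euler classes of $T^vD_i$ and of the normal bundle of $D_i$. The class $c_1(T^v\cC)$ restricts to $t_i+\nu_i$ on $D_i$.

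\begin{enumerate}
\item The fibers of $\cC$ are simply connected, so $H^2(Z;\bZ)$ is the kernel of restriction from $H^2(\cC;\bZ)$ to a fiber. As $Q$ is invertible, there are unique expressions
\begin{equation}\label{classes.eq}
[\omega]=A-\sum a_i[D_i],\qquad c_1(T^v\cC)=\kappa+E,\qquad E=\sum(1-\ell_i)[D_i]
\end{equation}
with $A,\kappa\in H^2(Z;\bR)$ and $a_i,\ell_i\in\bR$. The entries of $-Q^{-1}$ are positive, so $a_i>0$. Evaluating on $S_i$ gives
\begin{equation}\label{ell.eq}
b_i\ell_i-\sum_{j\ {\rm adjacent\ to}\ i}\ell_j=2-{\rm valence}(i).
\end{equation}

\item Let $Z',Z''$ be disjoint sections of $D_i$. Their normal classes in $D_i$ are opposite, say $e$ and $-e$, and $t_i=[Z']+[Z'']$. A class $y\in H^2(D_i)$ of degree $j$ on the fibers differs from $j[Z']$ by a pullback. Hence
\begin{equation}\label{sphere.eq}
y|_{Z'}-y|_{Z''}=je,\quad \pi_*(t_iy)=y|_{Z'}+y|_{Z''},\quad \pi_*(y^2)=j(y|_{Z'}+y|_{Z''}).
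\end{equation}

\item Suppose $D_1$ has a section, which is automatic for $k\ge2$. The complement of a section has contractible fibers. So we can add one {\it end section} on each leaf (two if $k=1$), disjoint from each other and from the $Z_{ij}$. Call these and the $Z_{ij}$ the {\it marked sections}.

Consider a string of consecutive vertices of valence at most $2$, numbered $1,\dots,l$, with marked sections $Z_{j-1},Z_j\subset D_j$. There are classes $e_0,\dots,e_{l+1}$ such that
\[
(t_j,\nu_j)|_{Z_{j-1}}=(e_j,-e_{j-1}),\qquad (t_j,\nu_j)|_{Z_j}=(-e_j,e_{j+1}).
\]
Write $[b_1,\dots,b_l]=p/q$ in lowest terms. Applying \eqref{sphere.eq} to $\nu_j$ gives
\begin{equation}\label{rec.eq}
e_{j-1}+e_{j+1}=b_je_j,\qquad\hbox{and hence}\qquad pe_1=qe_0+e_{l+1}.
\end{equation}
By \eqref{ell.eq} the $\ell_j$ satisfy the same recursion, if we use the value $1$ beyond an end section. For $C_{n,m}$ this gives $\ell_1=m/n$ and $w_i=n\ell_i$. So \eqref{tau.eq} does define $\tau$, and $\tau=n\kappa$ over $\bR$.

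\item The closed $2$-form $\sigma_i=\pi_*(\omega^2|_{D_i})/2\omega(S_i)$ is the average of $\omega^h_x$ over the spheres $S_i$ with respect to area. Its value at $z$ therefore lies in $\cH_z$.
\end{enumerate}

The result we need from gauge theory is the following case of~\cite[Theorem 1.1]{Bar}.

\begin{thm}[Baraglia]\label{bar.thm}
Consider a smooth bundle of closed oriented $4$-manifolds with $b_1=b^+=0$ over a compact manifold, with a spin$^c$ structure on the vertical tangent bundle. If the families index of the Dirac operator has rank zero, then its integral first Chern class vanishes.
\end{thm}

\section{Symplectic models}

We describe in turn a neighborhood of $D$, an explicit filling when $\tau=0$, and the constraints that a bundle of rational balls places on $D$.

\subsection{Neighborhood of the divisor}\label{nbhd.sec}

Extend $\pi$ to a submersion on a small compact regular neighborhood $U$ of $D$. Choose Hermitian line bundles on $U$ with unitary connections, and sections $\zeta_i$ that cut out $D_i$ transversely and with the right coorientation. Put
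\[
\rho_i=|\zeta_i|^2,\qquad \alpha_i=\frac1{2\pi}{\rm Im}\frac{\nabla\zeta_i}{\zeta_i},\qquad
\Phi_i=d\rho_i\wedge\alpha_i=\frac{\sqrt{-1}}{2\pi}\nabla\zeta_i\wedge\overline{\nabla\zeta_i}.
\]
The forms $\rho_i\alpha_i$, $\Phi_i$ and $d\alpha_i$ extend smoothly over $D$, and $d\alpha_i$ represents $-[D_i]$. A {\it logarithmic form} is a form $\beta=\sum a_i\alpha_i+\gamma$, with positive constants $a_i$ and $\gamma$ smooth on $U$. To it we attach the function $f=\sum a_i\log|\zeta_i|$.

Given a closed $2$-form $\sigma$ on $Z$, set
\[
\Theta_j=s^{j-2}\,\frac{(\pi^*\sigma+s\,d\beta)^{r+2-j}}{(r+2-j)!},\qquad j=0,1,2.
\]
These are polynomials in $s$, because $\sigma^{r+1}=0$. We let $s$ range over the closed interval $[0,1]$, which makes all estimates uniform as $s\to0$. At $s=0$, the form $\Theta_j$ is a positive multiple of $\pi^*\sigma^r\wedge(d\beta)^{2-j}$.

\begin{defn}
The form $\beta$ is {\it adapted} to $\sigma$ if, for all $s\in[0,1]$ and $x\in D$,
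\[
\Theta_0>0\qquad\hbox{and}\qquad \sqrt{-1}\,\vartheta\wedge\bar\vartheta\wedge\Theta_1>0
\]
at $x$. Here $\vartheta$ runs over the nonzero complex combinations, in unitary frames, of those $\nabla\zeta_i$ with $x\in D_i$.
\end{defn}

In the next two lemmas the choices can be made uniformly for a compact family of data.

\begin{lemma}\label{convex.lem}
If $\beta$ is adapted, there is a neighborhood of $D$ on which, away from $D$, we have $\Theta_0>0$ and $df\wedge\beta\wedge\Theta_1>0$ for all $s\in[0,1]$.
\end{lemma}

\begin{proof}
The first inequality holds by continuity. For $\vartheta=\sum a_i\nabla\zeta_i/\zeta_i$ we have $\sqrt{-1}\,\vartheta\wedge\bar\vartheta=4\pi\,df\wedge(\beta-\gamma)$. Let $R=\max|\zeta_i|^{-1}$. Near a point of $D$, it follows that $df\wedge\beta\wedge\Theta_1$ is at least $\epsilon R^2-CR$ times a volume form, with $\epsilon,C>0$ independent of $s$. This is positive close to $D$.
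\end{proof}

\begin{lemma}\label{adapt.lem}
Suppose that for all $s\in[0,1]$,
\begin{equation}\label{pos.eq}
\Theta_1|_{D_i}>0\qquad\hbox{and}\qquad\Theta_2|_{Z_{ij}}>0 .
\end{equation}
Then there is a path of logarithmic forms $\beta_t$, $0\le t\le1$, that starts at $\beta$, is constant outside an arbitrarily small neighborhood of $D$, and ends at an adapted form. If $\beta$ is adapted, so is each $\beta_t$. If $\pi^*\sigma+d\beta$ is a positively oriented symplectic form on $U$, so is each $\pi^*\sigma+d\beta_t$.
\end{lemma}

\begin{proof}
Condition \eqref{pos.eq} says that $\Phi_i\Theta_1>0$ along $D_i$ and $\Phi_i\Phi_j\Theta_2>0$ along $Z_{ij}$. At a point of $Z_{ij}$, add $K_i\Phi_i+K_j\Phi_j$ to $d\beta$, with $K_i,K_j\ge0$. Since $\Phi_i^2=\Phi_j^2=0$, this increases $\Theta_0$ by
\[
K_i\Phi_i\Theta_1+K_j\Phi_j\Theta_1+K_iK_j\Phi_i\Phi_j\Theta_2 .
\]
For $\vartheta=y_i\nabla\zeta_i+y_j\nabla\zeta_j$, it increases $\sqrt{-1}\,\vartheta\bar\vartheta\,\Theta_1$ by
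\[
2\pi\,(K_j|y_i|^2+K_i|y_j|^2)\,\Phi_i\Phi_j\Theta_2 .
\]
At the other points of $D_i$ the same formulas hold with $K_j=y_j=0$. All of these terms are nonnegative, so each inequality that held before persists. In particular $\Phi_i\Theta_1$ stays positive along $D_i$. Moreover, we can fix $K$ so large that $\Theta_0>0$ along $D_i$ whenever $K_i=K$, and $\sqrt{-1}\,\vartheta\bar\vartheta\,\Theta_1>0$ along $Z_{ij}$ whenever $K_i=K_j=K$.

For $\delta>0$ choose a smooth function $g\colon[0,\infty)\to[0,\delta]$, supported in $[0,\delta]$, with $g(\rho)=K\rho$ near $0$ and $-\delta\le g'\le K$. Set $\beta_t=\beta+t\sum g(\rho_i)\alpha_i$. Then
\[
d\beta_t=d\beta+\sum K_i\Phi_i+O(\delta),\qquad K_i=\max(tg'(\rho_i),0)\in[0,K].
\]
Here $K_i=0$ where $\rho_i>\delta$, and $K_i=K$ on $D_i$ when $t=1$. If a required inequality failed for arbitrarily small $\delta$, we could pass to a limit of the points, of $s$, of the $K_i$ and of the unit vectors $(y_i,y_j)$. The limit point would lie in $D$, contradicting the previous paragraph.
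\end{proof}

Call $\beta$ {\it fiberwise adapted} if its restriction to each fiber of $\pi$ is adapted in the sense of the case $r=0$. Setting $s=0$ shows that a form adapted to a positively oriented symplectic $\sigma$ is fiberwise adapted. For $r=0$, condition \eqref{pos.eq} says only that $d\beta$ is positive on the spheres. By \eqref{classes.eq} this can be arranged, so fiberwise adapted forms exist.

For such a form and for large $T$, put
\[
\cC=\{f\le-T\},\qquad Y=\{f=-T\}.
\]
By Lemma~\ref{convex.lem} these are bundles over $Z$. The form $d\beta$ is symplectic on the fibers of $\cC$, which gives $T^v\cC$ its complex structure, and $\beta$ is a contact form on the fibers of $Y$.

\begin{lemma}\label{gray.lem}
Up to isotopy, the bundle $\cC$ and the contact structures on the fibers of $Y$ are independent of the choices.
\end{lemma}

\begin{proof}
Any two choices of $(\pi,\zeta_i,\nabla)$ are joined by a path near $D$. Indeed, the projections agree on $D$. Polar decomposition of the normal derivatives gives an identification of the line bundles under which the sections, metrics and connections can be interpolated linearly.

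For each choice, the logarithmic forms with $d\beta$ positive on the spheres make up a nonempty open convex set. So the two given forms are joined by a path of such forms. Apply Lemma~\ref{adapt.lem} on the fibers, to the whole path at once. Together with the paths it provides at the two ends, this joins the given forms through fiberwise adapted ones. Lemma~\ref{convex.lem} and Gray's theorem, with parameters in $Z$, finish the proof.
\end{proof}

\subsection{Toric models}\label{toric.sec}

\begin{example}[Wahl's smoothing \cite{Wahl}]
Let $\mu=\{{\rm diag}(\xi,\xi^{nm-1}):\xi^{n^2}=1\}$ act on $\bC^2$, with coordinates $u,v$. The functions $x_1=u^n$, $x_2=v^n$, $x_3=uv$ identify $\bC^2/\mu$ with the member $t=0$ of the family
\[
V_t=\{x_1x_2-x_3^n=t\}/\bZ_n,
\]
where $\bZ_n$ acts with weights $(1,-1,m)$. The minimal resolution $X$ of $V_0$ is toric, and a neighborhood of its exceptional set $S=\bigcup S_i$ is $C_{n,m}$. Let $\varrho=|x_1|^2+|x_2|^2+2|x_3|^2$. For small $t>0$, the Stein domain $V_t\cap\{\varrho\le1\}$ is $B_{n,m}$.

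Let $G=T^2/\mu$. When $n=2$ we also allow $G=U(2)/\mu$. This group acts on $X$ and on $\bC^3/\bZ_n$, preserves $\varrho$, and multiplies $t$ by $\det^n$. Thus $H=\ker(\det^n\colon G\to S^1)$ acts on $B_{n,m}$, preserving its Liouville form.
\end{example}

\begin{lemma}\label{model.lem}
A family of chains $C_{n,m}$ has a neighborhood diffeomorphic to a neighborhood of the family $P\times_GS$ in $P\times_GX$, for some principal $G$-bundle $P\to Z$. If $D_1$ has a section, $G$ can be taken to be the torus. The class $\tau$ is the Chern class of the line bundle associated to $\det^n$.
\end{lemma}

\begin{proof}
If $k=1$, Smale's theorem reduces the structure group of $D$ to $SO(3)$, and the normal bundle differs from $(T^vD)^{-2}$ by a line bundle on $Z$. This gives $P$, since $U(2)/\mu\cong SO(3)\times S^1$.

Now suppose there is a section. The weights of the torus at the fixed points of $X$ obey the recursion \eqref{rec.eq}, and two consecutive weights are a basis of the character lattice. So some $P$ has an associated family with the given $e_0,e_1$, and hence with all the given $e_j$. A sphere bundle with two disjoint sections is determined by the normal class of one of them. A line bundle on it is determined by its degree and its restriction to that section. Hence each $D_j$, with its normal bundle, is isomorphic to its counterpart. Working along the chain, adjust the $j$th isomorphism by an isotopy and by rotations depending on $z\in Z$, so that along $Z_{j-1}$ it agrees to first order with the previous one. Then apply the tubular neighborhood theorem for transverse submanifolds.

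Finally, $(\partial_u\wedge\partial_v)^{\otimes n}$ is a section of $K_X^{-n}$ of weight $\det^n$. Its divisor is supported on $S$, so by comparing degrees it is $\sum(n-w_i)S_i$. This identifies $\tau$.
\end{proof}

\begin{lemma}\label{fill.lem}
A symplectic family of chains $C_{n,m}$ with $\tau=0$ has a filling with fiber $B_{n,m}$.
\end{lemma}

\begin{proof}
Choose positive integers $a_i$ with $\cO(-\sum a_iS_i)$ very ample on $X$. Embed $X$ in a projective space by a $G$-invariant space of its sections, and pull back an invariant Fubini--Study metric. In this way we get invariant metrics on the $\cO(S_i)$ for which $d(\sum a_i\alpha_i)$ is K\"ahler and $e^{2f}$ is a positive combination of squared moduli of nonconstant monomials. A connection on $P$ turns $\sum a_i\alpha_i$ into a fiberwise adapted form on $P\times_GX$. By Lemma~\ref{gray.lem}, $Y$ is the bundle associated to a level set of $e^{2f}$ in $V_0$, with its complex tangencies.

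All convex combinations of $e^{2f}$ and $\varrho$ are invariant, proper and strictly plurisubharmonic on $V_0-0$, and have positive radial derivative. Gray's flow is canonical, hence equivariant. It identifies our level set $G$-equivariantly with $V_0\cap\{\varrho=1\}$, and then $H$-equivariantly with $\partial B_{n,m}$. Since $\tau=0$, the bundle $P$ reduces to an $H$-bundle $P'$. Take $\cB=P'\times_HB_{n,m}$.
\end{proof}

\subsection{Bundles of rational balls}

Given $(\cB,\phi)$, form the bundle $\cW=\cC\cup_\phi(-\cB)$ over $Z$. Its fibers are closed and negative definite, with first Betti number $0$ and second Betti number $k$.

\begin{lemma}\label{spinc.lem}
If $(\cB,\phi)$ is a filling, the spin$^c$ structure of $T^v\cC$ extends over $T^v\cW$, and the index of the Dirac operator has rank zero.
\end{lemma}

\begin{proof}
The complex structures of $T^v\cC$ and $T^v\cB$ agree along $Y$ when the outward normals are identified. The glued bundle is stably isomorphic to $T^v\cW$, which gives the extension. The number $c_1^2-2\chi-3\,{\rm sign}$ is the same for all almost complex fillings of a contact rational homology sphere~\cite{Gompf2}. So on a fiber of $\cC$ we have $c_1^2-2(k+1)+3k=-2$. Thus $c_1^2=-k$, and the rank $(c_1^2+k)/8$ is zero.
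\end{proof}

\begin{prop}\label{center.prop}
If a symplectic $\Gamma$-family has a filling by rational balls, then $A$ is a convex combination of $[\sigma_1],\dots,[\sigma_k]$.
\end{prop}

\begin{proof}
We use real coefficients. The claim concerns only cohomology classes, and pulling back along $D_1\to Z$ is injective on $H^2$. So we may assume that the marked sections exist.

Call a vertex of valence $v_i\ge3$ a {\it node}. There the normal classes of the marked sections are pairwise opposite, so they vanish. By \eqref{sphere.eq}, $\nu_i$ has the same restriction $\bar\nu_i$ to all of these sections. Restricting \eqref{classes.eq} to one of them gives $\kappa=\ell_i\bar\nu_i$. Along a string leaving the node we have $e_0=0$, $e_1=\bar\nu_i$ and $e_{l+1}=p\bar\nu_i$; the string may be empty, with $p=1$.

When there are nodes, it suffices to show that all $\bar\nu_i$ vanish. For then every $[D_j]$ vanishes on every marked section, and $[\sigma_j]=A$ by \eqref{sphere.eq}.

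\smallskip
{\it Two or more nodes.} Each node is joined to another by a string. For that string $e_{l+1}=0$, so $\bar\nu_i=0$.

\smallskip
For the remaining cases we derive one more relation. Since $H^2(\cW,\cC;\bR)=0$, the spin$^c$ structure of Lemma~\ref{spinc.lem} has Chern class $c=\kappa+E$ on all of $\cW$. Write $p_1$ for the Pontryagin class of $T^v\cW$. We have $\pi_*E^2=-k$ and $\pi_*p_1=-3k$. Theorem~\ref{bar.thm} and the families index theorem give
\[
0=\pi_*(c^3-cp_1)=\pi_*\bigl(E(E^2-p_1)\bigr).
\]
On $D_i$ we have $p_1=t_i^2+\nu_i^2=(E+\kappa)^2-2t_i\nu_i$. Therefore
\begin{equation}\label{index.eq}
0=k\kappa+\sum_i(1-\ell_i)\,\pi_*(t_i\nu_i).
\end{equation}
By \eqref{sphere.eq}, $\pi_*(t_i\nu_i)$ is the sum of the restrictions of $\nu_i$ to the marked sections of $D_i$, less $(v_i-2)\bar\nu_i$ if $i$ is a node. So the sum in \eqref{index.eq} equals
\[
\sum_{Z'\ {\rm marked}}(c|_{Z'}-\kappa)-\sum_{\rm nodes}(v_i-2)(\bar\nu_i-\kappa).
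\]
If there are $N$ end sections, then there are $k-1+N$ marked sections, and $\sum(v_i-2)=N-2$. The class $c$ restricts to $t_i+t_j$ on $Z_{ij}$ and to $t_i+\nu_i$ on an end section. The restrictions of $t_i$ to the marked sections of $D_i$ add up to zero. Hence \eqref{index.eq} becomes
\begin{equation}\label{key.eq}
\kappa=\sum_{{\rm end\ sections}\ Z'\subset D_i}\nu_i|_{Z'}-\sum_{\rm nodes}(v_i-2)\bar\nu_i .
\end{equation}

{\it One node.} Let the node have data $b,\ell,\bar\nu$, and let its $N\ge3$ arms have continued fractions $p_j/q_j$, so that $0<q_j<p_j$. Equation \eqref{key.eq} reads
\[
\ell\,\bar\nu=\Bigl(2+\sum(p_j-1)\Bigr)\bar\nu .
\]
It suffices to check that $\ell\le1$. From \eqref{ell.eq} and \eqref{rec.eq},
\[
\Bigl(b-\sum\frac{q_j}{p_j}\Bigr)\ell=2-N+\sum\frac1{p_j}.
\]
The coefficient of $\ell$ is positive because $Q$ is negative definite. If $b\ge2$, it is at least the right side. If $b=1$, then $\sum1/p_j<1$ and the right side is negative. In both cases $\ell\le1$, so $\bar\nu=0$.

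\smallskip
{\it No node.} Now $\Gamma$ is a chain, with $p\ge2$. Put $\ell_0=\ell_{k+1}=1$ and $a_0=a_{k+1}=0$. Restricting \eqref{classes.eq} to $Z_0$ gives $\kappa=e_1-\ell_1e_0$. Since $p\ell_1=q+1$, equation \eqref{rec.eq} gives $p\kappa=e_{k+1}-e_0$. But \eqref{key.eq} says $\kappa=e_{k+1}-e_0$. So $\kappa=0$, and $e_j=\ell_je_0$ for all $j$. It follows that
\[
[\omega]|_{Z_j}=A+h_je_0,\qquad [\sigma_j]=A+\tfrac12(h_{j-1}+h_j)e_0,\qquad h_j=a_{j+1}\ell_j-a_j\ell_{j+1}.
\]
The vectors $-Q(\ell_j)$ and $-Q(1-\ell_j)$ have nonnegative entries, so $0\le\ell_j\le1$. Thus
\[
h_0+h_1=a_1(1-\ell_2)+a_2\ell_1\ge0,\qquad h_{k-1}+h_k=-a_k(1-\ell_{k-1})-a_{k-1}\ell_k\le0 .
\]
Hence $A$ lies on the segment from $[\sigma_1]$ to $[\sigma_k]$.
\end{proof}

For $C_{n,m}$, the last case shows that a filling forces $\tau$ to be torsion. By using more spin$^c$ structures we obtain an integral statement, which needs only a smooth bundle.

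\begin{prop}\label{smooth.prop}
If a family of chains $C_{n,m}$ has a smooth rational blowdown with fiber $B_{n,m}$, then $\tau=0$.
\end{prop}

\begin{proof}
Pulling back along $D_1\to Z$ is injective on $H^2(\,\cdot\,;\bZ)$. So we may assume that $G$ in Lemma~\ref{model.lem} is the torus.

The groups $H^j(B_{n,m},\partial B_{n,m};\bZ)$ vanish for $j\le2$. Hence $H^2(\cW,\cC;\bZ)=0$, and $H^3(\cW,\cC;\bZ)$ injects into the corresponding group of a fiber. A line bundle or spin$^c$ structure on $\cC$ therefore extends over $\cW$, uniquely, as soon as it extends on one fiber. For a line bundle this happens when its restriction to the lens space has order dividing $n$.

An orientation preserving diffeomorphism of $L(n^2,nm-1)$ is isotopic to the identity or to complex conjugation~\cite{Bon}, and both extend over $B_{n,m}$. So Lemma~\ref{spinc.lem} applies to a single fiber of $\cW$. Thus the spin$^c$ structure of $\cC$ extends, with index of rank zero.

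\smallskip
{\it Line bundles on $X$.} Let $\Lambda$ be the group of Laurent monomials in $u,v$ generated by $x_1,x_2,x_3$. The $\mu$-invariant ones form the character group $\Lambda_0$ of $G$. The quotient $\Lambda/\Lambda_0\cong\bZ_n$ is generated by each $x_j$.

For $\theta\in\Lambda$ let $R_\theta=(\theta\,\bC[u,v])^\mu$, a reflexive module on $V_0$. Let $L_\theta$ be the sheaf of rational functions on $X$ that it generates. Since $V_0$ is a rational singularity, $L_\theta$ is a line bundle with $H^0(X,L_\theta)=R_\theta$ and $H^1(X,L_\theta)=0$~\cite{AV,Esn}. Away from $S$ we have $L_\theta L_{\theta'}=L_{\theta\theta'}$. So the equivariant line bundles $L=L_\theta(\sum j_iS_i)$, $j_i\in\bZ$, form a group, and each of them determines a line bundle on $\cW$.

Let $I(L)\in K(Z)$ be the index of the Dirac operator twisted by this bundle. Using $G$-characters, put
\[
J(L)=\chi(X,L)-{\rm char}\,R_\theta .
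\]
Then $J(L_\theta)=0$ and $J(L)-J(L(-S_i))=\chi(S_i,L)$. In particular $J(L)$ is a finite-dimensional virtual representation. Since $1-\cO(-D_i)$ is the $K$-theory Thom class of $D_i$, we also have
\[
I(L)-I(L(-S_i))=P\times_G\chi(S_i,L).
\]
Consequently
\begin{equation}\label{IJ.eq}
I(L)-P\times_GJ(L)=I(L_\theta).
\end{equation}

{\it Two values of $J$.} Extend $I$ and $J$ linearly to the group ring, and put $\Delta=\prod_{j=1}^3(1-L_{x_j})$. The ring $\bC[x_1,x_2,x_3]/(x_1x_2-x_3^n)$ has character $(1-x_3^n)/\prod(1-x_j)$. So the term ${\rm char}\,R$, evaluated on $\Delta L_\theta$, is $\theta(1-x_3^n)$ if $\theta\in\Lambda_0$, and is zero otherwise.

By localization, $\chi(X,L)$ equals, as a rational function on $G$, a sum over the fixed points. Each summand is the weight of $L$ divided by $(1-\chi')(1-\chi'')$, where $\chi',\chi''$ are the cotangent weights. Along a generic one-parameter subgroup, $\chi(X,\Delta L_\theta)$ therefore vanishes at the identity, and $\chi(X,\Delta(1-L_{x_1}))$ vanishes there to second order. We conclude that
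\begin{equation}\label{J.eq}
{\rm rank}\,J(\Delta L_\theta)=0,\qquad \det J\bigl(\Delta(1-L_{x_1})\bigr)=x_3^n .
\end{equation}

{\it Conclusion.} The rank of $I(L_\theta)$ is a function on $\Lambda/\Lambda_0$. The rank of $I(\Delta L_\theta)$ is zero, because the fibers have dimension $4$. By \eqref{IJ.eq} and \eqref{J.eq}, our function is annihilated by the difference operator $\prod(1-x_j)$. Each $x_j$ generates $\bZ_n$, so by Fourier expansion the function is constant. It vanishes at $\theta=1$. Theorem~\ref{bar.thm} now gives $c_1(I(L_\theta))=0$ for every $\theta$.

The monomial $x_3^n$ spans the representation $\det^{-n}$. Using \eqref{IJ.eq} and \eqref{J.eq} again, we find
\[
c_1\bigl(I(\Delta(1-L_{x_1}))\bigr)=-\tau .
\]
In $K(\cW)$ the class $\Delta(1-L_{x_1})$ is a product of four classes of rank zero, so it vanishes on any complex of dimension less than $8$. The part of $\cW$ over the $2$-skeleton of $Z$ has dimension $6$. Hence $\tau$ vanishes on the $2$-skeleton, and so $\tau=0$.
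\end{proof}

\section{The symplectic surgery}

Proposition~\ref{center.prop} provides the form on the base, and Section~\ref{nbhd.sec} lets us shrink the fibers relative to it.

\begin{proof}[Proof of Theorem \ref{tree.thm}]
By Proposition~\ref{center.prop}, some convex combination $\sigma$ of the $\sigma_i$ represents $A$. Its values lie in the sets $\cH_z$, so by tameness it is a positively oriented symplectic form. On an arbitrarily small regular neighborhood $U$, equation \eqref{classes.eq} lets us write $\omega=\pi^*\sigma+d\beta$ with $\beta$ logarithmic. Then $\pi^*\sigma+s\,d\beta=(1-s)\pi^*\sigma+s\omega$, and so
\[
r!\,\Theta_1|_{D_i}=\omega\wedge\pi^*\bigl((1-s)\sigma+s\omega_x^h\bigr)^r,\qquad
r!\,\Theta_2|_{Z_{ij}}=\bigl((1-s)\sigma+s\omega|_{Z_{ij}}\bigr)^r .
\]
Both are positive by tameness. By Lemma~\ref{adapt.lem} we may assume that $\beta$ is adapted, after changing the symplectic form only in the interior of $U$. Choose $T$ so that the inequalities of Lemma~\ref{convex.lem} hold wherever $-\infty<f\le-T+1$. Put
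\[
\cC=\{f\le-T\},\qquad \mathcal N=\{-T\le f\le-T+1\}.
\]
By Lemma~\ref{gray.lem} we may regard $\cB$ as a filling of this $Y=\partial\cC$.

On the fibers of $\mathcal N$, the form $e^f\beta$ is a Liouville form whose vector field increases $f$. This is Lemma~\ref{convex.lem} at $s=0$. Multiply the Liouville forms of $\cB$ by a small constant, and enlarge $\cB$ inside its fiberwise completion so that the contact forms on its boundary equal $\phi^*(e^f\beta)$. Glue along the collars given by the Liouville flows. The fiberwise forms then fit together smoothly. Extend them to a $1$-form $\lambda$ on $\cB\cup\mathcal N$ that equals $e^f\beta$ on $\mathcal N$.

We have
\[
(\pi^*\sigma+\epsilon\,d\lambda)^{r+2}=\binom{r+2}{2}\epsilon^2\,\pi^*\sigma^r\wedge(d\lambda)^2+O(\epsilon^3),
\]
so $\pi^*\sigma+\epsilon\,d\lambda$ is symplectic on $\cB$ for small $\epsilon>0$. Fix such an $\epsilon$ with $\epsilon e^{-T}<1$. Choose a smooth nondecreasing function $s(f)\in(0,1]$ that equals $\epsilon e^f$ near $f=-T$ and equals $1$ near $f=-T+1$. On $\mathcal N$ set
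\[
\Omega=\pi^*\sigma+d\bigl(s(f)\beta\bigr).
\]
Since $df\wedge\beta$ has square zero,
\[
\frac{\Omega^{r+2}}{(r+2)!}=s^2\,\Theta_0+ss'\,df\wedge\beta\wedge\Theta_1>0 .
\]
This form agrees with $\pi^*\sigma+\epsilon\,d\lambda$ near the inner boundary of $\mathcal N$, and with the form on $M$ near the outer boundary. The three pieces define the required symplectic form on $\wM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chain.thm}]
Proposition~\ref{smooth.prop} is the implication (a)$\Rightarrow$(b). Lemma~\ref{fill.lem} and Theorem~\ref{tree.thm} give (b)$\Rightarrow$(c). The implication (c)$\Rightarrow$(a) is immediate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wild.prop}]
Give $M_0=\mathbb P(\cO\oplus\cO(4))\to\bC P^3$ a K\"ahler form. Let $D$ and $D'$ be the disjoint sections with normal bundles $\cO(-4)$ and $\cO(4)$. The fibers of the twistor map $\bC P^3\to S^4$ are complex lines, so $D$ is a symplectic family of $-4$ spheres over $S^4$. For $r\ge2$, take the product of everything with $(\bC P^1)^{r-2}$. The class $\tau$ is pulled back from $H^2(S^4)=0$, so Lemma~\ref{fill.lem} provides a filling.

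Here $\pi$ extends to a fibration of all of $M$. Any rational blowdown $\wM$ is thus a bundle over $Z$. Its fiber $F$ is the union of a rational ball and a neighborhood of a sphere $S'\subset D'$ of square $4$. Modulo torsion, $H_2(F)$ is generated by a class $h$ with $h^2=1$ and $[S']=2h$.

Suppose $\wM$ had a symplectic form equal to $\omega$ near $S'$. Then $c_1(\wM)\cdot S'=4+4=8$, so $c_1(\wM)\cdot h=4$. But $F$ has trivial normal bundle, so $c_1(\wM)\cdot h\equiv w_2(F)\cdot h\equiv1\pmod 2$. This is a contradiction.

When $r=2$ the base is $S^4$, so $\wM$ has Euler characteristic $6$ and signature $0$. For a closed almost complex $8$-manifold these two numbers are congruent modulo $4$, by the integrality and symmetry of the $\chi_y$-genus.
\end{proof}

In general the fibration near $D$ does not extend over the whole manifold.

\begin{example}
Blow up $\bC P^3$ along a smooth curve of bidegree $(6,2)$ on a smooth quadric. The proper transform $D$ of the quadric has normal bundle $\cO(-4,0)$, so it is a family of $-4$ spheres with $\tau=0$. For every K\"ahler form, Theorem~\ref{chain.thm} gives a symplectic rational blowdown. It has second Betti number $1$, so it is not a symplectic fibration over a surface.
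\end{example}

Some questions remain. Our counterexamples use $-4$ spheres, and we have not shown that tameness is needed for each of the longer chains. For trees with nodes we assume a bundle of Liouville fillings, and do not know whether a smooth bundle with the same fiber would suffice. We have also not addressed the uniqueness question of~\cite{Sym2}. In families it involves a further choice, since the reductions of $P$ used in Lemma~\ref{fill.lem} form, up to homotopy, a torsor over $H^1(Z;\bZ)$.

\end{document}
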